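\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{QCD Sum Rule and a Sharp Bound on All Concave Potential Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The QCD sum rule is used to test all nonrelativistic models with a concave
potential at once. We prove that, for a given $2S$--$1S$ splitting, the
Euclidean vector correlator divided by its $1S$ term is largest for the linear
potential, at every time. The bound is sharp and contains neither the quark
mass nor the radiative correction factor. In the charm channel, published
lattice QCD results exceed it by $3.6$ standard deviations for the first moment
and by $5$ for the subtracted polarization function at $Q^2=3\,{\rm GeV}^2$.
The same comparison orders the Cornell potentials, and shows that the two
lowest resonances determine all four parameters of that model together with
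their dependences on the QCD scale $\Lambda$.
\end{abstract}
\maketitle

Heavy quarkonium is one of the few places where QCD and a simple model of it
can be confronted at the percent level. On the side of QCD, the vector current
correlator is the basic object of the sum rule \cite{SVZ}, and its low moments
in the charm channel are now known from the lattice to better than one percent
\cite{HPQCD}. On the side of the models, the nonrelativistic quark model
describes the same channel with a potential and a quark mass \cite{Eichten}.
Many potentials are in use. QCD offers a guide to their shape, since reflection
positivity forces the static potential to be nondecreasing and concave
\cite{Bachas}.

The difficulty in comparing the two sides is that a disagreement can usually be
blamed on the choice of the potential. Bell and Bertlmann studied the sum rule
moments in particular potentials \cite{Bell}. Matsuki and Yazaki
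\cite{Matsuki} compared the variations of the two sides with the QCD scale
$\Lambda$, and rejected one of two parameter sets of the Cornell potential.
Their fit determined two of the four $\Lambda$ dependences, the other two being
assumed, and it has to be repeated for every new model. The exact results known
to us for whole classes of potentials concern individual states
\cite{Grosse,Wang}. The closest is Martin's inequality
$|\psi_{2S}(0)|\le|\psi_{1S}(0)|$ for concave potentials \cite{Martin}, whereas
a sum rule involves the entire spectrum. In this paper we prove a sharp bound
on the entire spectral sum, valid for every concave potential and every quark
mass. It turns the sum rule into a test without model parameters. We also show
that neither of the two assumed $\Lambda$ dependences is needed in principle.

We consider the polarization function of the current
$\bar\psi_c\gamma_\mu\psi_c$, evaluated as in \cite{Matsuki} with the
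van Royen--Weisskopf formula \cite{Royen},
\begin{equation}
\Pi(Q^2)=\sum_{n\ge1}\frac{f_n^2}{M_n^2+Q^2},\qquad
f_n^2M_n=12Z\,|\psi_n(0)|^2,\qquad M_n=2m+E_n>0 .
\label{model}
\end{equation}
Here $E_n$ and $\psi_n$ are the $S$-wave levels and normalized wave functions
of $H=-\nabla^2/m+V(r)$, and $Z>0$ is an arbitrary constant radiative
correction factor. If there is a continuum, the sums over $n$ include it. We
write $F=dV/dr$, and call $V$ \emph{admissible} if it is nondecreasing and
concave, if $r^2F$ is bounded near the origin, and if it has at least two
$S$-wave bound states. The class contains the Cornell and logarithmic
potentials, the powers between Coulomb and linear, and screened potentials. Put
\begin{equation}
\Delta=M_2-M_1,\qquad w_n=\frac{|\psi_n(0)|^2}{|\psi_1(0)|^2},\qquad
X(\tau)=\sum_{n\ge2}w_n\,e^{-(M_n-M_1)\tau}.
\label{X}
\end{equation}
Thus $1+X(\tau)$ is the Euclidean correlator at zero momentum divided by its
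ground state term. For the Cornell model,
\begin{equation}
V(r)=-\frac ar+\kappa r+V_0,\qquad a\ge0,\quad\kappa>0,
\label{cornell}
\end{equation}
we use the dimensionless coupling $\lambda=a(m^2/\kappa)^{1/3}$.

Our results are the following. The first three hold for all $\tau>0$.
\begin{enumerate}
\item For every admissible potential and every $m$,
\begin{equation}
X(\tau)\le X_{\rm lin}(\tau)\equiv\sum_{n\ge2}
\exp\Big(-\frac{\xi_n-\xi_1}{\xi_2-\xi_1}\,\Delta\tau\Big),
\label{upper}
\end{equation}
where $-\xi_n$ are the zeros of the Airy function. The linear potential
attains the bound.
\item If in addition $r^2F$ is nondecreasing, then with $B=4\Delta/3$
\begin{equation}
X(\tau)\ge\sum_{n\ge2}\frac{e^{-(1-n^{-2})B\tau}}{n^3}
+\frac12\int_0^\infty\frac{e^{-(1+s)B\tau}\,ds}{1-e^{-2\pi/\sqrt s}} .
\label{lower}
\end{equation}
The Coulomb potential attains the bound.
\item Two Cornell models with the same $\Delta$ and with
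$\lambda>\tilde\lambda$ satisfy $X(\tau)\le\tilde X(\tau)$ and
$w_2<\tilde w_2$.
\item For the Cornell model with $Z=1-4a/\pi$ and $0<a<\pi/4$, as used in
\cite{Matsuki}, the map $(m,a,\kappa,V_0)\mapsto(M_1,M_2,f_1,f_2)$ is one to
one and its Jacobian vanishes nowhere.
\end{enumerate}
Apart from the extremal potentials named in results 1 and 2, the inequalities
for $X$ are strict outside a discrete set of $\tau$.

Martin's inequality is the limit $\tau\to\infty$ of (\ref{upper}). The bound
does not hold term by term. The third level lies $1.19\Delta$ above the ground
state for the Coulomb potential and $1.82\Delta$ above it for the linear one,
so concavity can lower the levels as well as the residues. Result 1 says that
in the sum the second effect always wins.

To prove these results we set $m=1$, since the substitution $r\to r/\sqrt m$
changes neither the levels nor the $w_n$. The dilation $V(r)\to c^2V(cr)$
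multiplies all energies by $c^2$ and leaves the $w_n$ unchanged, so it can be
used to adjust $\Delta$. We need some standard properties of Schr\"odinger
operators whose potential has at most a Coulomb singularity and is bounded
below at infinity \cite{Simon}. The eigenfunctions are continuous and
$\psi_1>0$. The kernel ${\cal K}_\tau({\bf x},{\bf x}')$ of $e^{-\tau H}$ is
continuous and positive, and is at most $C\tau^{-3/2}$ for $\tau\le1$. Since
$e^{E_1\tau}{\cal K}_\tau({\bf x},{\bf x})$ is nonincreasing, the Schwarz
inequality gives $e^{E_1\tau}{\cal K}_\tau\le C(1+\tau^{-3/2})$ for all $\tau$.

The main step is to use the probability enclosed by the ground state as the
coordinate. With $u=\sqrt{4\pi}\,r\psi_1$ we define
\begin{equation}
p=\int_0^ru^2\,dr\in(0,1),\qquad y(p)=u^2,\qquad \mu(p)=y^{-2},
\end{equation}
so that $r(p)=\int_0^pds/y(s)$. From now on a prime denotes $d/dp$. A dilation
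multiplies $y$ by a constant. The quantity $(du/dr)^2-(V-E_1)u^2$ has the
$r$ derivative $-Fu^2$ and is integrable at infinity, so it equals
$\int_r^\infty Fu^2dr$. Differentiating $y'=2u^{-1}du/dr$ once more, we
therefore obtain
\begin{equation}
y^2y''=-2T,\qquad T(p)=\int_p^1F(r(s))\,ds .
\label{profile}
\end{equation}
Hence $y$ is concave. It is comparable to $p^{2/3}$ near $p=0$, because
$\psi_1(0)>0$. Near $p=1$ it is at least a constant times $1-p$ by concavity,
and it is $o(\sqrt{1-p})$ by the Schwarz inequality applied to
$u^2=-2\int_r^\infty u\,(du/dr)\,dr$.

The $2S$ state is described by
\begin{equation}
\chi(p)=\frac{\psi_1(0)}{\psi_2(0)}\int_0^p\frac{\psi_2}{\psi_1}\,ds .
\end{equation}
Orthogonality gives $\chi(1)=0$, and $\chi>0$ inside the interval because
$\psi_2$ has one node. The radial equations give $(y^2\chi'')'=-\Delta\chi'$.
Here $y^2\chi''$ is proportional to the Wronskian of the two reduced wave
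functions, which vanishes at the origin. Thus
\begin{equation}
\chi''=-\Delta\mu\chi,\qquad\chi'(0)=1,\qquad
\int_0^1\chi'^2\,dp=\frac1{w_2}.
\label{chi}
\end{equation}
So $\chi$ is concave, $\chi\le p$, and $\chi=o(\sqrt{1-p})$ by the Schwarz
inequality. Both $y$ and $\chi$ are therefore positive concave functions $g$
which are $o(\sqrt{p(1-p)})$ at the ends. Such a function obeys
$|g'|\le g/\min(p,1-p)$. The product of one of them with the derivative of
another thus tends to zero at both ends, and we use this to drop boundary
terms.

We first establish a comparison between two admissible potentials $V$ and
$\tilde V$ with the same $\Delta$:%
\footnote{The enclosed measure is the usual coordinate in isoperimetric
comparisons of heat kernels \cite{Bandle}, and the equations below are those of
a Krein string \cite{Krein}. In the usual comparisons one coefficient dominates
the other everywhere, whereas here the equal gaps force $y$ and $\tilde y$ to
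cross. Single crossing arguments are familiar from gap estimates
\cite{Ashbaugh}. The monotonicity of $z_j$ below is a form of the stochastic
monotonicity of diffusions \cite{Karlin}, which we derive directly because both
ends are singular.}
\begin{equation}
y/\tilde y\ \mbox{nonincreasing},\quad y\not\equiv\tilde y
\quad\Longrightarrow\quad
X\le\tilde X,\quad X\not\equiv\tilde X,\quad w_2<\tilde w_2 .
\label{comparison}
\end{equation}
For $\sigma>0$ and $j=0,1,2,\dots$, let
\begin{equation}
h(p,\tau)=\frac{e^{E_1\tau}{\cal K}_\tau({\bf x},0)}{\psi_1({\bf x})\psi_1(0)},
\qquad
K_j(p)=\int_0^\infty\frac{\tau^j}{j!}\,e^{-\sigma\tau}h(p,\tau)\,d\tau ,
\end{equation}
where $|{\bf x}|=r(p)$. Then $h>0$, $\int_0^1h\,dp=1$ and
$h(0,\tau)=1+X(\tau)$. The function $uK_0$ is the solution of the radial
equation at energy $E_1-\sigma$ that is square integrable at infinity. Hence
$(y^2K_0')'=\sigma K_0$. Moreover $y^2K_0'$, which is the Wronskian of this
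solution with $u$, vanishes at $p=1$. We put
\begin{equation}
\phi_0=-y^2K_0'=\sigma\int_p^1K_0\,ds,\qquad
\phi_j=\frac{(-\partial_\sigma)^j}{j!}\,\phi_0 .
\end{equation}
Differentiation in $\sigma$ gives
\begin{equation}
K_j'=-\mu\phi_j,\qquad\phi_j'=K_{j-1}-\sigma K_j,\qquad
\phi_j''=\mu(\sigma\phi_j-\phi_{j-1}),
\label{system}
\end{equation}
where quantities with index $-1$ are zero. The boundary values are
$\phi_j(0)=\delta_{j0}$ and $\phi_j(1)=0$. We have $0<\phi_0<1$. By induction
all $\phi_j$ are positive inside the interval, since the last equation in
(\ref{system}) excludes a nonpositive interior minimum.

The behavior at the ends is as follows. Since $K_0$ decreases and
$K_j(p;\sigma)\le(2/\sigma)^jK_0(p;\sigma/2)$, every $K_j$ is bounded near
$p=1$, and $\phi_j=O(1-p)$ there. Near $p=0$, the equation $K_0'=-\mu\phi_0$
gives $K_0=O(p^{-1/3})$. For $j\ge1$, $K_j$ is continuous at $p=0$ by the bound
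on the kernel and dominated convergence. Consequently $\phi_j'=O(p^{-1/3})$ and
$\phi_j=\delta_{j0}+O(p^{2/3})$.

Next we show that the ratios $z_j=\phi_j/\chi$ are nonincreasing, and that
$z_0$ is strictly decreasing. The Wronskian
$W_j=\phi_j\chi'-\phi_j'\chi=-\chi^2z_j'$ satisfies
\begin{equation}
W_j'=\mu\chi^2\,[\,z_{j-1}-(\sigma+\Delta)z_j\,].
\end{equation}
It vanishes at $p=1$, and also at $p=0$ if $j\ge1$. For $j=0$ we have $W_0'<0$,
so $W_0>0$. Let $j\ge1$, assume the claim for $j-1$, and suppose that $W_j<0$
on some maximal interval. There $z_j$ increases, so the bracket decreases, and
$W_j'$ can change sign only from positive to negative. Since $W_j$ vanishes at
both ends of the interval, it cannot be negative inside. This proves the claim.

Now we bring the two potentials together. From (\ref{system}),
$(K_0\tilde\phi_0-\tilde K_0\phi_0)'=(\tilde\mu-\mu)\phi_0\tilde\phi_0$.
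Applying $(-\partial_\sigma)^k/k!$ with $k\ge1$, we get
\begin{equation}
\Big[\sum_{j=0}^k(K_j\tilde\phi_{k-j}-\tilde K_j\phi_{k-j})\Big]'
=(\tilde\mu-\mu)\,\chi\tilde\chi\,\Omega_k,\qquad
\Omega_k=\sum_{j=0}^kz_j\tilde z_{k-j}.
\end{equation}
By the estimates above, the bracket tends to zero at $p=1$ and to
$K_k(0)-\tilde K_k(0)$ at $p=0$. Therefore
\begin{equation}
\int_0^\infty\frac{\tau^k}{k!}\,e^{-\sigma\tau}(X-\tilde X)\,d\tau
=\int_0^1(\mu-\tilde\mu)\,\chi\tilde\chi\,\Omega_k\,dp .
\label{difference}
\end{equation}
On the other hand, (\ref{chi}) and the equality of the gaps give
\begin{equation}
(\chi\tilde\chi'-\tilde\chi\chi')'=\Delta(\mu-\tilde\mu)\chi\tilde\chi,
\qquad\mbox{so that}\qquad
\int_0^1(\mu-\tilde\mu)\,\chi\tilde\chi\,dp=0 .
\label{gap}
\end{equation}
Under the hypothesis of (\ref{comparison}), $\mu/\tilde\mu$ is nondecreasing.
By (\ref{gap}), $\mu-\tilde\mu$ must then change sign, from negative to
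positive, at some interior point $p_*$. The function $\Omega_k$ is strictly
decreasing. Subtracting $\Omega_k(p_*)$ times the vanishing integral from
(\ref{difference}), we find
\begin{equation}
\int_0^\infty\frac{\tau^k}{k!}\,e^{-\sigma\tau}(\tilde X-X)\,d\tau
=\int_0^1|\mu-\tilde\mu|\,\chi\tilde\chi\,
|\Omega_k(p)-\Omega_k(p_*)|\,dp>0 .
\end{equation}
This holds for all $k\ge1$ and $\sigma>0$. Set $\sigma=k/\tau_0$, multiply by
$\sigma^{k+1}$ and let $k\to\infty$. By the Post--Widder inversion formula
\cite{Widder}, the left side tends to $\tilde X(\tau_0)-X(\tau_0)$, which is
therefore nonnegative. The difference is analytic in $\tau$ and not identically
zero, so its zeros are isolated.

The first equation in (\ref{gap}) also shows that
$\chi\tilde\chi'-\tilde\chi\chi'\le0$, and not identically zero. Thus
$\tilde\chi/\chi$ falls from the initial value $1$. An integration by parts
gives
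\begin{equation}
\frac1{w_2}-\frac1{\tilde w_2}
=\Delta\int_0^1(\chi-\tilde\chi)(\mu\chi+\tilde\mu\tilde\chi)\,dp>0,
\qquad\chi\ge\tilde\chi .
\label{w2}
\end{equation}
This completes the proof of (\ref{comparison}).

It remains to deduce the monotonicity of $\rho=y/\tilde y$ from the shape of
the potentials. This property is unaffected by dilations, so the gaps need not
be equal at this stage. For a function $g\ge0$, let $R[g]$ be the smallest
$R\ge0$ such that $g(p_2)\le e^Rg(p_1)$ whenever $p_1\le p_2$. Thus $R[g]=0$
means that $g$ is nonincreasing. Averaging $g$ with a positive weight over
$(0,p)$, or over $(p,1)$, does not increase $R$. Indeed, its average over any
interval is at most $e^R$ times its average over any interval to the left. In
all our cases $\tilde F>0$. The ratio $\theta=\tilde r(p)/r(p)$ is the average
of $\rho$ over $(0,p)$ with weight $1/y$. The ratio $q=T/\tilde T$ is the
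average of $F(r)/\tilde F(\tilde r)$ over $(p,1)$ with weight
$\tilde F(\tilde r)$. We claim that
\begin{equation}
R[\theta]\le R[\rho],\qquad
3R[\rho]\le R[q]\le R\big[F(r)/\tilde F(\tilde r)\big].
\label{rise}
\end{equation}
Only $3R[\rho]\le R[q]$ is still to be proved. By (\ref{profile}), the
Wronskian $W=\tilde yy'-y\tilde y'=\tilde y^2\rho'$ vanishes at both ends and
satisfies
\begin{equation}
W'=\frac{2\tilde T\tilde y}{y^2}\,(\rho^3-q).
\end{equation}
Suppose that $\rho$ rises from below $c_1$ to above $c_2>c_1$. Then there are
points $p_1<p_2$ at which $W>0$, with $\rho(p_1)<c_1$ and $\rho(p_2)>c_2$. The
component of $\{W>0\}$ containing $p_1$ begins with $W=0$, so it contains a
point $\alpha<p_1$ with $W'(\alpha)>0$. There
$q(\alpha)<\rho(\alpha)^3<c_1^3$. In the same way there is a point $\beta>p_2$
with $q(\beta)>\rho(\beta)^3>c_2^3$. Hence $R[q]\ge3\ln(c_2/c_1)$, which proves
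(\ref{rise}). We also note that, when $T$ and $\tilde T$ are positive,
\begin{equation}
T\le c\,\tilde T\quad\Longrightarrow\quad y\le c^{1/3}\tilde y ,
\label{order}
\end{equation}
since by (\ref{profile}) $y-c^{1/3}\tilde y$ would have a positive second
derivative at a positive maximum.

For result 1, take $\tilde V$ linear. Then $F(r)/\tilde F$ is nonincreasing in
$p$ because $V$ is concave, and (\ref{rise}) gives $R[\rho]=0$. After a
dilation of $\tilde V$ which makes the gaps equal, either (\ref{comparison})
applies or $y\equiv\tilde y$. In the latter case the ground states coincide and
$V$ is linear. For a linear potential all $w_n$ equal one, and the levels are
proportional to $\xi_n$ up to a constant. This gives (\ref{upper}).

For result 2, let $V=-a/r$ and let $\tilde V$ be the given potential. Then
\begin{equation}
\frac{F(r)}{\tilde F(\tilde r)}=\frac{a\,\theta^2}{\tilde r^2\tilde F(\tilde r)} ,
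\end{equation}
and the denominator is nondecreasing. So (\ref{rise}) gives
$3R[\rho]\le2R[\rho]$, and it suffices to show that $R[\rho]$ is finite.%
\footnote{Here and in the next paragraph we use the sublinearity argument for
positive operators \cite{Krasnoselskii}.}
On $(0,\frac12]$, $\rho$ lies between positive constants. On $[\frac12,1)$ the
same is true of $y/(1-p)$, by the explicit Coulomb wave function, while
$\tilde y/(1-p)$ is nondecreasing by concavity. Hence $R[\rho]$ is finite and
must vanish. We now apply (\ref{comparison}) as before. The right side of
(\ref{lower}) is $X$ for the Coulomb potential with gap $\Delta$.

For result 3, dilate the potentials so that $F=1+\lambda/r^2$ and
$\tilde F=1+\tilde\lambda/r^2$. Since $1-p\le T\le T(0)(1-p)$, and likewise for
$\tilde T$, (\ref{order}) shows that $\rho$ lies between positive constants.
Suppose that $c=\sup(1/\rho)>1$. Then $r\le c\tilde r$, so
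$\tilde F(\tilde r)\le c^2F(r)$ and $\tilde T\le c^2T$. Now (\ref{order}) gives
$c\le c^{2/3}$, a contradiction. Thus $\rho\ge1$ and $\theta\ge1$. It follows
that
\begin{equation}
\frac{F(r)}{\tilde F(\tilde r)}
=\frac{\tilde r^2+\lambda\theta^2}{\tilde r^2+\tilde\lambda}
\end{equation}
is nonincreasing in $\tilde r$ at fixed $\theta$. It increases with $\theta$,
but no faster than $\theta^2$. Again $3R[\rho]\le2R[\rho]<\infty$, so
$R[\rho]=0$. Potentials with different $\lambda$ are not related by a dilation
and a shift, and (\ref{comparison}) gives result 3.

We turn to result 4 and the $\Lambda$ dependences. First we show that
$dw_2/d\lambda$ is strictly negative. The operators $-\nabla^2-\lambda/r+r$
form an analytic family, so their simple eigenvalues $e_n(\lambda)$ and their
eigenfunctions are analytic in $\lambda$ \cite{Kato}. So are the quantities
$b_n(\lambda)=4\pi|\psi_n(0)|^2=1+\lambda\langle r^{-2}\rangle_n$, because
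$r^{-2}$ is form bounded by Hardy's inequality. Dilate each operator to the gap
$\Delta=1$. By the radial equation, $y$ and $\chi$ are then smooth in
$(p,\lambda)$. Dividing (\ref{w2}) by $\lambda-\tilde\lambda$ and using Fatou's
lemma, we get
\begin{equation}
\frac{d}{d\lambda}\frac1{w_2}\ge2\int_0^1\mu\chi\,\partial_\lambda\chi\,dp,
\qquad\partial_\lambda\chi\ge0 .
\end{equation}
If the left side vanished, so would $\partial_\lambda\chi$ for all $p$. By
(\ref{chi}) and (\ref{profile}), the $\lambda$ derivatives of $y$ and of
$F(r(p))$ at fixed $p$ would vanish too, and $\partial_\lambda r(p)$ would be a
constant $c$. Writing $F=\kappa+a/r^2$ for the dilated potential, we would have
$\partial_\lambda\kappa+\partial_\lambda a/r^2-2ac/r^3=0$ for all $r$. Then
$\partial_\lambda\kappa=\partial_\lambda a=0$, which contradicts
$\lambda=a\kappa^{-1/3}$.

Restoring $m$, and putting $\epsilon=(\kappa^2/m)^{1/3}$ so that
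$a=\lambda\sqrt{\epsilon/m}$, we have
\begin{equation}
\begin{gathered}
\frac{f_2^2M_2}{f_1^2M_1}=w_2(\lambda),\qquad\Delta=\epsilon\,(e_2-e_1),\\
N\equiv f_1^2M_1=\frac3\pi\,Z\,(m\epsilon)^{3/2}\,b_1,\qquad
M_1=2m+V_0+\epsilon e_1 .
\end{gathered}
\label{triangular}
\end{equation}
The first equation fixes $\lambda$, and the second then fixes $\epsilon$. The
third fixes $m$, since at fixed $\lambda$ and $\epsilon$ the condition $Z>0$
defines an interval of $m$ on which
$\partial(Zm^{3/2})/\partial m=(Z+\frac12)\sqrt m>0$. The fourth fixes $V_0$.
The system is triangular with nonzero diagonal derivatives, which proves
result 4. In terms of the exponents $d_O=\partial\ln|O|/\partial\ln\Lambda$ of
\cite{Matsuki}, with $\zeta=(1-Z)/Z$ and a dot for $\lambda\,d/d\lambda$, the
solution is
\begin{equation}
\begin{gathered}
d_\lambda=\frac{w_2}{\dot w_2}\,d_{w_2},\qquad
d_\epsilon=d_\Delta-\frac{\dot e_2-\dot e_1}{e_2-e_1}\,d_\lambda,\\
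(3+\zeta)\,d_m=2d_N-(3-\zeta)\,d_\epsilon+2(\zeta-\dot b_1/b_1)\,d_\lambda,\\
d_a=d_\lambda+\tfrac12(d_\epsilon-d_m),\qquad
d_\kappa=\tfrac12(3d_\epsilon+d_m),\\
V_0d_{V_0}=M_1d_{M_1}-2m\,d_m-\epsilon\,(e_1d_\epsilon+\dot e_1d_\lambda).
\end{gathered}
\label{exponents}
\end{equation}
The near singularity found in \cite{Matsuki} is thus a matter of resolving the
second pole. Once the $\Lambda$ dependences of two poles and their residues are
known, $\kappa\sim\Lambda^2$ and $V_0\sim\Lambda$ can be tested and need not be
assumed.

Now we compare result 1 with QCD. Let $x=Q^2/M_1^2$ and $t_n=M_1/M_n$. We define
$P_k$ and $P(Q^2)$ by removing the $J/\psi$ pole from the moments and from the
subtracted polarization function,
\begin{equation}
\begin{aligned}
\Pi_k\equiv\frac1{k!}\Big(-\frac d{dQ^2}\Big)^k\Pi\,\Big|_{Q^2=0}
&=\frac{f_1^2}{M_1^{2k+2}}\,(1+P_k),\\
\frac{\Pi(0)-\Pi(Q^2)}{Q^2}
&=\frac{f_1^2}{M_1^4}\Big(\frac1{1+x}+P(Q^2)\Big).
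\end{aligned}
\label{P}
\end{equation}
In the model (\ref{model}) they are
\begin{equation}
P_k=\sum_{n\ge2}w_nt_n^{2k+3},\qquad
P(Q^2)=\sum_{n\ge2}\frac{w_nt_n^5}{1+xt_n^2}.
\label{sums}
\end{equation}
Both are integrals of $X(\tau)$ with positive weights. Indeed, $M^{-2k-3}$ is
the Laplace transform of $\tau^{2k+2}/(2k+2)!$, and
\begin{equation}
\frac1{M^3(M^2+Q^2)}=\frac1{Q^4}\int_0^\infty
\Big(\frac{Q^2\tau^2}2-1+\cos Q\tau\Big)e^{-M\tau}\,d\tau .
\end{equation}
By (\ref{upper}), the sums (\ref{sums}) are therefore at most their values for
\begin{equation}
w_n=1,\qquad\frac1{t_n}=1+\frac{\Delta}{M_1}\,\frac{\xi_n-\xi_1}{\xi_2-\xi_1}.
\end{equation}
For $M_1=3.0969\,$GeV and $M_2=3.6861\,$GeV this reads
$1/t_n=1+0.108727\,(\xi_n-\xi_1)$. The resulting bounds are given in
Table~\ref{table}. They require only the first ten tabulated Airy zeros and an
integral for the remainder.%
\footnote{The numbers $\frac23\xi_n^{3/2}$ are zeros of a cylinder function of
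order $1/3$, so by Sturm's theorem they are spaced by less than $\pi$. Their
excess over $(n-\frac14)\pi$ therefore decreases to its limit zero, and
$\xi_n>[3\pi(4n-1)/8]^{2/3}$. With this replacement the summand is convex in
$n$, so the sum over $n\ge11$ is at most the integral from $n=10.5$. The
measure is $dn=\sqrt\xi\,d\xi/\pi$, and the lower limit is $\xi=13.263$.}

For the QCD side we take the lattice results of \cite{HPQCD}. They are
$f_1=0.4104(17)\,$GeV and, in the normalization
${\cal M}_k=12\pi^2(2/3)^2\,\Pi_k$ tabulated in \cite{Beltran},
$$
10^k{\cal M}_k\,[{\rm GeV}^{-2k}]
=\{2.2061(68),\ 1.5219(76),\ 1.3379(88),\ 1.2712(101)\}
$$
for $k=1,\dots,4$. They give $P_k$ directly. The positivity of the spectral
function above the $J/\psi$ and the Schwarz inequality also give
\begin{equation}
P(Q^2)\ge\frac{P_1^2}{P_1+xP_2}.
\label{schwarz}
\end{equation}
At $Q^2=0$, and at the upper end $Q^2=3\,{\rm GeV}^2$ of the range used in
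\cite{Matsuki}, we obtain
\begin{equation}
\begin{aligned}
&P_1^{\rm model}<1.217,&\qquad&P_1^{\rm QCD}=1.289(20),\\
&P^{\rm model}(3\,{\rm GeV}^2)<1.059,&&
P^{\rm QCD}(3\,{\rm GeV}^2)\ge1.146(17).
\end{aligned}
\label{violation}
\end{equation}
The excess is $3.6$ standard deviations at $Q^2=0$, $5.1$ at $3\,{\rm GeV}^2$
and $6.5$ at $Q^2=M_1^2$, if the errors of $f_1$ and of the moments are
independent. Adding the errors linearly, which covers any correlation, gives
about $2.8$, $3.5$ and $4.1$. The three tests use the same inputs and should
not be combined. A nonrelativistic model must of course fail at sufficiently
large $Q^2$. What (\ref{violation}) shows is that, within these errors, the
failure extends down to $Q^2=0$ for every admissible potential that reproduces
$M_1$, $M_2$ and $f_1$, whatever the values of $m$ and $Z$.

This includes both parameter sets of \cite{Matsuki} and any refit of them. Their
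sets A and B have $(m,a,\kappa)=(2.04,0.579,0.172)$ and $(1.78,0.270,0.222)$ in
GeV units, so that $\lambda_A\simeq1.67$ and $\lambda_B\simeq0.65$. They are
fitted to the same two masses, and result 3 gives $P_k^A<P_k^B$ for every $k$.
Set A, which is the one favored there, is thus the farther from QCD in the
first moment. More generally, lowering $w_2$ toward its observed value lowers
every moment of the Cornell model.

The inequalities are exact, but the exclusion has the following limits.
\begin{enumerate}
\item It relies on the lattice input. The perturbative first moment agrees with
the lattice one, but the lattice value exceeds the one extracted from $e^+e^-$
data by $4.6\%$ \cite{Beltran}. This is more than the excess we find at
$Q^2=0$. Our conclusion concerns consistency with QCD as computed, and does not
follow from those data.
\item The moments $k=2,3,4$ satisfy the bound. The use of potential models for
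the lowest states, which dominate the high moments fitted in \cite{Matsuki}, is
not ruled out.
\item We have assumed one channel, a concave potential and the mass factors in
(\ref{model}). Coupling to $D\bar D$, $S$--$D$ mixing, a repulsive spin--spin
core and relativistic kinematics are not covered. A factor $Z$ that depends on
the state can help only if it is larger for some excited states than for the
$J/\psi$, since otherwise it merely reduces the sums (\ref{sums}).
\end{enumerate}

In this paper, we have proved that the linear potential maximizes the normalized
vector correlator among all concave potentials with a given $2S$--$1S$
splitting. The Coulomb potential minimizes it among those that also have a
nonnegative Laplacian, and the Cornell potentials are ordered between the two.
The rejection of one parameter set in \cite{Matsuki} is thereby replaced by a
test of the whole class, which the class fails for the lattice values of the
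charm correlator. Matsuki and Yazaki concluded that the overall magnitude of the
spectral function has to be changed from that of the simple potential picture.
We find that no constant factor suffices, and that the shape has to change as
well.

The bound applies without change to bottomonium. It also applies to any
observable that is an integral of the Euclidean correlator with a positive
weight, and it can be compared with lattice data one time slice at a time.

\begin{table}[h]
\caption{Upper bounds for all admissible potentials, rounded upward, and the
QCD values obtained from \cite{HPQCD}. The last two QCD entries are the lower
bounds (\ref{schwarz}). Errors are added in quadrature.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $P_1$ & $P_2$ & $P_3$ & $P_4$ & $P(3\,{\rm GeV}^2)$ & $P(M_1^2)$\\
\hline
Terms $n=2,\dots,10$ & 1.0759 & 0.5765 & 0.3367 & 0.2086 & 0.9232 & 0.7087\\
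Remainder integral   & 0.1403 & 0.0184 & 0.0028 & 0.0005 & 0.1348 & 0.1243\\
Upper bound          & 1.217  & 0.595  & 0.340  & 0.210  & 1.059  & 0.834\\
QCD & 1.289(20) & 0.514(15) & 0.277(14) & 0.164(13)
    & $\ge1.146(17)$ & $\ge0.921(13)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
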